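\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\usepackage{cite}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\allowdisplaybreaks

\begin{document}

\title[A short proof of a Liouville theorem]{A short proof of the Liouville theorem for finite Morse index solutions of the $p$-Laplace Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N>p\ge2$. Le recently proved that a $C^1$ solution of $-\Delta_pu=|u|^{q-1}u$ in $\mathbb R^N$ which is stable outside a compact set must vanish if $q$ lies strictly between the Sobolev exponent $p^*-1$ and the Joseph--Lundgren exponent $q_c(N,p)$. That proof derives pointwise decay from elliptic regularity theory and then improves it by an infinite sequence of comparisons.

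We give a short and self-contained proof. We insert the bounded weight $\big(|u|/(|u|+\varepsilon)\big)^a$ in the usual test functions, remove the cutoff at infinity, and then let $\varepsilon\to0$. This shows that the energy is finite for every $p-1<q<q_c(N,p)$, and the Pohozaev identity concludes unless $q=p^*-1$. No pointwise estimate, comparison principle, iteration or Sobolev inequality is used, and the subcritical and supercritical ranges are treated together.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $N>p\ge2$ and $q>p-1$. This note concerns solutions of
\begin{equation}\label{eq_main}
-\Delta_pu=|u|^{q-1}u\quad\text{in }\mathbb R^N,
\qquad \Delta_pu=\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big),
\end{equation}
which are stable outside a compact set. They may change sign, and they need not be bounded or symmetric. Put
\[
p^*=\frac{Np}{N-p},\qquad \alpha=\frac{p}{q-p+1}.
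\]
The Joseph--Lundgren exponent, introduced in \cite{JL1973} for $p=2$, is $q_c(N,p)=+\infty$ when $(p-1)N\le p(p+3)$, and otherwise
\begin{equation}\label{eq_qc}
q_c(N,p)=\frac{\big((p-1)N-p\big)^2+p^2(p-2)-p^2(p-1)N+2p^2\sqrt{(p-1)(N-1)}}{(N-p)\big((p-1)N-p(p+3)\big)} .
\end{equation}

For $p=2$, Farina \cite{Farina2007} showed that such solutions vanish when $1<q<q_c(N,2)$ and $q\ne2^*-1$. For $p>2$, Damascelli, Farina, Sciunzi and Valdinoci \cite{DFSV2009} obtained the same conclusion for $p-1<q<p^*-1$, and for radial solutions when $p^*-1<q<q_c(N,p)$.

The nonradial supercritical case was settled by Le \cite[Thm.~1]{Le2026}, in the following way. The integral estimates of \cite{DFSV2009} and Serrin's local boundedness theorem \cite{Serrin1964} give $u=o(|x|^{-\alpha})$. An iterated comparison with explicit barriers improves this to $u=O\big(|x|^{-\frac{N-p}{p-1}}(\log|x|)^\theta\big)$ for some $\theta>0$. The interior estimates of DiBenedetto \cite{DiBenedetto1983} and Tolksdorf \cite{Tolksdorf1984} give the matching decay of $\nabla u$. The energy is then finite, and the Pohozaev identity applies.

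Our aim is to show that finite energy follows directly from the stability inequality, so that none of these pointwise steps is needed.

\smallskip
The estimates of \cite{Farina2007,DFSV2009} come from using $u|u|^a$ in the stability inequality and $u|u|^{2a}$ in the equation, each multiplied by a cutoff function. They control the integral of $(|\nabla u|^p+|u|^{q+1})|u|^{2a}$, and cutting off at radius $R$ costs $R^{N-\alpha(q+1+2a)}$. For $a=0$ this integral is the energy, but the cost grows with $R$ when $q>p^*-1$. For larger $a$ the cost tends to zero, but the integral is no longer the energy.

We obtain both advantages by replacing $|u|^a$ with
\begin{equation}\label{eq_w}
w_\varepsilon=\Big(\frac{|u|}{|u|+\varepsilon}\Big)^{a},\qquad \varepsilon>0 .
\end{equation}
The basic estimate survives with a constant independent of $\varepsilon$. Since $w_\varepsilon\le1$, the cutoff near the compact set costs a fixed amount. Since $w_\varepsilon\le\varepsilon^{-a}|u|^a$, the cutoff at radius $R$ costs $\varepsilon^{-2a}R^{N-\alpha(q+1+2a)}$, which disappears as $R\to\infty$. Letting $\varepsilon\to0$ afterwards removes the weight.

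The ingredients have precedents. The two-test-function scheme is that of \cite{Farina2007,DFSV2009}. Dupaigne and Farina \cite{DF2010} ran it for $p=2$ with general functions of $u$, including functions that change form at a given level, and Huynh and Le \cite[Sect.~3]{HL2026} have a quasilinear version with general functions of $u$. Truncating a power and estimating uniformly in the truncation level is the device of Serrin \cite{Serrin1964} and of Brezis and Kato \cite{BK1979}. There the level tends to infinity and the exponent of integrability is raised. Here the level tends to zero and the exponent is lowered, from $q+1+2a$ to $q+1$. We have not seen the truncation used in this way for the present problem.

\smallskip
A function $u\in C^1(\mathbb R^N)$ is a weak solution of \eqref{eq_main} if
\begin{equation}\label{eq_weak}
\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=\int|u|^{q-1}u\,\varphi\,dx
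\qquad\text{for all }\varphi\in C^1_c(\mathbb R^N).
\end{equation}
The second variation of the energy at $u$ is
\[
Q_u(\varphi)=\int\Big(|\nabla u|^{p-2}|\nabla\varphi|^2+(p-2)|\nabla u|^{p-4}(\nabla u\cdot\nabla\varphi)^2-q|u|^{q-1}\varphi^2\Big)dx ,
\]
the middle term being zero where $\nabla u=0$.

\begin{definition}
A weak solution $u$ is \emph{stable outside} the compact set $K$ if $Q_u\ge0$ on $C^1_c(\mathbb R^N\setminus K)$. Its \emph{Morse index} is the supremum of the dimensions of the subspaces of $C^1_c(\mathbb R^N)$ on which $Q_u$ is negative definite.
\end{definition}

\begin{theorem}\label{thm_main}
Let $N>p\ge2$, $p-1<q<q_c(N,p)$ and $q\ne p^*-1$. If $u\in C^1(\mathbb R^N)$ is a weak solution of \eqref{eq_main} which is stable outside a compact set, then $u\equiv0$.
\end{theorem}

The range $p^*-1<q<q_c(N,p)$ is Le's main theorem, and the full statement is \cite[Cor.~3]{Le2026}. We deduce it from the following result, which also holds at the Sobolev exponent.

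\begin{theorem}\label{thm_energy}
Let $N>p\ge2$ and $p-1<q<q_c(N,p)$. If $u\in C^1(\mathbb R^N)$ is a weak solution of \eqref{eq_main} which is stable outside a compact set, then
\[
\int|\nabla u|^p\,dx=\int|u|^{q+1}\,dx<\infty .
\]
\end{theorem}

For $q=p^*-1$ this is the first assertion of \cite[Thm.~8]{Le2026}. We do not revisit the other results of \cite{Le2026}, such as the Liouville theorem under a decay hypothesis or the sharpness of $q_c(N,p)$.

\begin{remark}
As is well known, both theorems apply to solutions of finite Morse index. If $u$ is not stable outside any compact set, one can choose successively infinitely many test functions with disjoint supports and $Q_u<0$, and $Q_u$ is negative definite on their span.
\end{remark}

Section \ref{sec_prelim} fixes the exponent $a$ and lists the properties of the weight. Section \ref{sec_stab} proves that the energy is finite, and contains the only new step. Section \ref{sec_poho} proves the two classical integral identities and both theorems. No result from the literature is used in the proofs.

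Integrals without a domain are over $\mathbb R^N$, and $B_r=\{|x|<r\}$. We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and write $\chi_R(x)=\chi(x/R)$. The constants $C$ and $C_0$ depend only on $N$, $p$, $q$, $a$ and $\chi$. In particular they never depend on $\varepsilon$ or $R$.

\section{Preliminaries}\label{sec_prelim}

The hypothesis $q<q_c(N,p)$ is used only through the next lemma, which is a form of the computation of $q_c(N,p)$ in \cite{DFSV2009}.

\begin{lemma}\label{lem_a}
Let $N>p\ge2$ and $q>p-1$. Then $q<q_c(N,p)$ if and only if there is $a>0$ such that
\begin{equation}\label{eq_a}
\lambda:=(p-1)\frac{(1+a)^2}{1+2a}<q
\qquad\text{and}\qquad
s:=\alpha(q+1+2a)>N .
\end{equation}
\end{lemma}

\begin{proof}
Put $y=\sqrt{q/(q-p+1)}>1$ and $\rho=\sqrt{(p-1)(N-1)}$. Since $\frac{1+2a}{(1+a)^2}=1-\big(\frac a{1+a}\big)^2$ and $\frac{p-1}q=1-y^{-2}$, the first condition means $a<\frac1{y-1}$. Since $\alpha=\frac{p(y^2-1)}{p-1}$ and $\alpha(q+1)=p+p\alpha$, the supremum of $s$ over these values of $a$ is
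\[
p+\frac{p^2(y^2-1)+2p(y+1)}{p-1}=1+\frac{(py+1)^2}{p-1}.
\]
So $a$ exists exactly when $py+1>\rho$. If $(p-1)N\le p(p+3)$, that is $\rho\le p+1$, this always holds. Otherwise it is equivalent to
\[
q<\frac{(p-1)(\rho-1)^2}{(\rho-1)^2-p^2}
=\frac{(p-1)\big[(\rho^2-1)^2-p^2(\rho-1)^2\big]}{\big(\rho^2-(p-1)^2\big)\big(\rho^2-(p+1)^2\big)},
\]
where we multiplied numerator and denominator by $(\rho+1)^2-p^2$. Substituting $\rho^2=(p-1)(N-1)$ turns the last fraction into \eqref{eq_qc}.
\end{proof}

For $q=p^*-1$ one has $\alpha(q+1)=N$, so every small $a>0$ satisfies \eqref{eq_a}. Thus $p^*-1<q_c(N,p)$.

Next let $u\in C^1(\mathbb R^N)$, $a>0$ and $\varepsilon>0$, and let $w=w_\varepsilon$ be the weight \eqref{eq_w}. Clearly
\begin{equation}\label{eq_wbound}
0\le w\le1,\qquad w\le\varepsilon^{-a}|u|^a .
\end{equation}
For every $b>0$ the function $t\mapsto t\big(\frac{|t|}{|t|+\varepsilon}\big)^b$ is $C^1$ on $\mathbb R$, with derivative $\big(1+\frac{b\varepsilon}{|t|+\varepsilon}\big)\big(\frac{|t|}{|t|+\varepsilon}\big)^b$. Hence $uw$ and $uw^2$ belong to $C^1(\mathbb R^N)$, and
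\begin{equation}\label{eq_wgrad}
\nabla(uw)=(1+\sigma)w\nabla u,\qquad
\nabla(uw^2)=(1+2\sigma)w^2\nabla u,\qquad
\sigma:=\frac{a\varepsilon}{|u|+\varepsilon}\in(0,a] .
\end{equation}

\section{From stability to finite energy}\label{sec_stab}

In this section $p-1<q<q_c(N,p)$, and $u\in C^1(\mathbb R^N)$ is a weak solution of \eqref{eq_main}, stable outside a compact set $K\subset B_{R_0}$. We fix $a$, $\lambda$ and $s$ as in \eqref{eq_a}, and note that $s>N>p\ge2$. By the Cauchy--Schwarz inequality and $p\ge2$, stability gives
\begin{equation}\label{eq_stab}
q\int|u|^{q-1}\varphi^2\,dx\le(p-1)\int|\nabla u|^{p-2}|\nabla\varphi|^2\,dx
\qquad\text{for all }\varphi\in C^1_c(\mathbb R^N\setminus K).
\end{equation}

\begin{lemma}\label{lem_weighted}
There is $C_0$ such that, for every $\varepsilon>0$ and every nonnegative $\eta\in C^1_c(\mathbb R^N\setminus K)$,
\begin{equation}\label{eq_weighted}
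\int\big(|\nabla u|^p+|u|^{q+1}\big)w^2\eta^s\,dx\le C_0\int|u|^pw^2\eta^{s-p}|\nabla\eta|^p\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We integrate over $\{\eta>0\}$, since the test functions below and their gradients vanish elsewhere. On this set put $d\mu=w^2\eta^s\,dx$, $X=|\nabla u|$ and $Y=|u||\nabla\eta|/\eta$, and let
\[
P=\int|u|^{q+1}d\mu,\qquad
D=\int(1+2\sigma)X^p\,d\mu,\qquad
E=\int\big(X^{p-1}Y+X^{p-2}Y^2\big)d\mu .
\]
These are finite because $u\in C^1$ and $s>2$. Taking $\varphi=uw^2\eta^s$ in \eqref{eq_weak} and using \eqref{eq_wgrad}, we get
\[
D\le P+sE .
\]
The function $\sigma\mapsto\frac{(1+\sigma)^2}{1+2\sigma}$ increases on $[0,a]$, so $(p-1)(1+\sigma)^2\le\lambda(1+2\sigma)$. Taking $\varphi=uw\eta^{s/2}$ in \eqref{eq_stab}, we therefore get
\[
qP\le(p-1)\int X^{p-2}\Big((1+\sigma)X+\frac s2Y\Big)^2d\mu\le\lambda D+CE .
\]
Since $\lambda<q$, the two inequalities give $P+D\le CE$. By Young's inequality $CE\le\frac12D+C\int Y^pd\mu$. Hence $P+D\le C_0\int Y^pd\mu$, which implies \eqref{eq_weighted}.
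\end{proof}

\begin{proposition}\label{prop_finite}
We have $\int\big(|\nabla u|^p+|u|^{q+1}\big)dx<\infty$.
\end{proposition}

\begin{proof}
For $R>2R_0$ we use \eqref{eq_weighted} with $\eta=(1-\chi_{R_0})\chi_R$, and we estimate the integrand on its right-hand side. In $B_{2R_0}$ this integrand is at most $|u|^p|\nabla\chi_{R_0}|^p$, because $w\le1$ and $\eta\le1$. Outside $B_{2R_0}$ we have $\eta=\chi_R$, and we use the pointwise inequality
\begin{equation}\label{eq_point}
C_0|u|^pw^2\eta^{s-p}|\nabla\eta|^p\le\frac12|u|^{q+1}w^2\eta^s+C\varepsilon^{-2a}|\nabla\eta|^s .
\end{equation}
To check it, consider a point where the left-hand side exceeds the first term on the right. There $\eta>0$ and $|u|^{q-p+1}<2C_0(|\nabla\eta|/\eta)^p$, so that $|u|\le C(|\nabla\eta|/\eta)^\alpha$. By \eqref{eq_wbound} and the identity $\alpha(p+2a)+p=s$,
\[
|u|^pw^2\eta^{s-p}|\nabla\eta|^p
\le\varepsilon^{-2a}|u|^{p+2a}\Big(\frac{|\nabla\eta|}\eta\Big)^p\eta^s
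\le C\varepsilon^{-2a}|\nabla\eta|^s ,
\]
which proves \eqref{eq_point}.

The first term on the right of \eqref{eq_point} is absorbed by the left-hand side of \eqref{eq_weighted}. Since $\eta=1$ on $B_R\setminus B_{2R_0}$ and $\int|\nabla\chi_R|^sdx=CR^{N-s}$, we obtain
\[
\int_{B_R\setminus B_{2R_0}}\big(|\nabla u|^p+|u|^{q+1}\big)w_\varepsilon^2\,dx
\le C\int|u|^p|\nabla\chi_{R_0}|^p\,dx+C\varepsilon^{-2a}R^{N-s}.
\]
Let $R\to\infty$ with $\varepsilon$ fixed. The last term tends to zero because $s>N$. Then let $\varepsilon\downarrow0$. The weight $w_\varepsilon$ increases to $1$ on $\{u\ne0\}$, and $\nabla u=0$ almost everywhere on $\{u=0\}$, so monotone convergence gives
\[
\int_{\mathbb R^N\setminus B_{2R_0}}\big(|\nabla u|^p+|u|^{q+1}\big)dx\le C\int|u|^p|\nabla\chi_{R_0}|^p\,dx<\infty .
\]
The integral over $B_{2R_0}$ is finite because $u\in C^1(\mathbb R^N)$.
\end{proof}

\section{The Pohozaev identity and the proof of Theorems \ref{thm_main} and \ref{thm_energy}}\label{sec_poho}

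The following identities are known. For the Pohozaev identity in the class $C^1$, see \cite{DMS2003} and \cite[Cor.~8.3 and Rem.~8.4]{DFSV2009}. For completeness we include a proof, by the classical method of domain variations.

\begin{lemma}\label{lem_poho}
Let $u\in C^1(\mathbb R^N)$ be a weak solution of \eqref{eq_main} with $|\nabla u|\in L^p(\mathbb R^N)$ and $u\in L^{q+1}(\mathbb R^N)$. Then
\begin{equation}\label{eq_ids}
\int|\nabla u|^p\,dx=\int|u|^{q+1}\,dx
\qquad\text{and}\qquad
\frac{N-p}p\int|\nabla u|^p\,dx=\frac N{q+1}\int|u|^{q+1}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The first identity.} Let $v=\operatorname{sgn}(u)(|u|-\varepsilon)^+$. Then $|v|^p\le\varepsilon^{p-q-1}|u|^{q+1}$, so $v\in L^p(\mathbb R^N)$. The compactly supported Lipschitz function $v\chi_R$ is admissible in \eqref{eq_weak}, by mollification. The term containing $\nabla\chi_R$ is at most $CR^{-1}\|v\|_{L^p}\|\nabla u\|_{L^p}^{p-1}$ in absolute value, so letting $R\to\infty$ gives
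\[
\int_{\{|u|>\varepsilon\}}|\nabla u|^p\,dx=\int|u|^q(|u|-\varepsilon)^+dx .
\]
Now let $\varepsilon\downarrow0$.

\emph{The second identity.} Let $V\in C_c^\infty(B;\mathbb R^N)$, where $B$ is a ball. For small $|t|$ the map $\Phi_t(x)=x+tV(x)$ is a diffeomorphism of $B$. Put $u_t=u\circ\Phi_t$, so that $u_t-u\in C^1_c(B)$. By the convexity of $\xi\mapsto|\xi|^p$ and by \eqref{eq_weak},
\begin{equation}\label{eq_convex}
\frac1p\int_B\big(|\nabla u_t|^p-|\nabla u|^p\big)dx
\ge\int_B|\nabla u|^{p-2}\nabla u\cdot\nabla(u_t-u)\,dx
=\int_B|u|^{q-1}u\,(u_t-u)\,dx .
\end{equation}
We expand both ends in $t$. The matrix $A_t=D\Phi_t\circ\Phi_t^{-1}$ equals $I+tDV+O(t^2)$ uniformly, and a change of variables gives
\begin{align*}
\int_B|\nabla u_t|^pdx&=\int_B\frac{|A_t^{T}\nabla u|^p}{\det A_t}\,dx\\
&=\int_B|\nabla u|^pdx+t\int_B\Big(p|\nabla u|^{p-2}\nabla u\cdot DV\,\nabla u-|\nabla u|^p\operatorname{div}V\Big)dx+o(t).
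\end{align*}
Since $(u_t-u)/t\to V\cdot\nabla u$ uniformly, the right end of \eqref{eq_convex} equals $-\frac t{q+1}\int|u|^{q+1}\operatorname{div}V\,dx+o(t)$. As \eqref{eq_convex} holds for both signs of $t$, the coefficients of $t$ agree:
\[
\int|\nabla u|^{p-2}\nabla u\cdot DV\,\nabla u\,dx=\int\Big(\frac{|\nabla u|^p}p-\frac{|u|^{q+1}}{q+1}\Big)\operatorname{div}V\,dx .
\]
Take $V(x)=\chi_R(x)\,x$. Then $DV=I$ on $B_R$ and $|DV|\le C$ everywhere, so dominated convergence as $R\to\infty$ gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_energy}]
The energy is finite by Proposition \ref{prop_finite}, and the equality is the first identity in \eqref{eq_ids}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_finite} both identities in \eqref{eq_ids} hold, and therefore
\[
\Big(\frac N{p^*}-\frac N{q+1}\Big)\int|u|^{q+1}\,dx=0 .
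\]
Since $q+1\ne p^*$, we conclude that $u\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK1979}
H.~Brezis and T.~Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. (9) \textbf{58} (1979), 137--151.

\bibitem{DFSV2009}
L.~Damascelli, A.~Farina, B.~Sciunzi and E.~Valdinoci, \emph{Liouville results for $m$-Laplace equations of Lane--Emden--Fowler type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1099--1119.

\bibitem{DMS2003}
M.~Degiovanni, A.~Musesti and M.~Squassina, \emph{On the regularity of solutions in the Pucci--Serrin identity}, Calc. Var. Partial Differential Equations \textbf{18} (2003), 317--334.

\bibitem{DiBenedetto1983}
E.~DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{DF2010}
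L.~Dupaigne and A.~Farina, \emph{Stable solutions of $-\Delta u=f(u)$ in $\mathbb R^N$}, J. Eur. Math. Soc. \textbf{12} (2010), 855--882.

\bibitem{Farina2007}
A.~Farina, \emph{On the classification of solutions of the Lane--Emden equation on unbounded domains of $\mathbb R^N$}, J. Math. Pures Appl. (9) \textbf{87} (2007), 537--561.

\bibitem{HL2026}
N.~V.~Huynh and P.~Le, \emph{Solutions stable outside a compact set for anisotropic quasilinear equations with negative exponent or exponential nonlinearity}, preprint (2026), arXiv:2610.06326.

\bibitem{JL1973}
D.~D.~Joseph and T.~S.~Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. \textbf{49} (1973), 241--269.

\bibitem{Le2026}
P.~Le, \emph{Sharp Liouville thresholds and endpoint rigidity for finite Morse index solutions of the $p$-Laplace Lane--Emden equation}, preprint (2026), arXiv:2610.02751.

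\bibitem{Serrin1964}
J.~Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. \textbf{111} (1964), 247--302.

\bibitem{Tolksdorf1984}
P.~Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\end{thebibliography}

\end{document}
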